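\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}

\begin{document}

\title{PPT states can be almost maximally entangled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a state with positive partial transpose (PPT) be as hard to approximate with low Schmidt rank as a maximally entangled state? We show that it can. For every $\epsilon>0$, every large $m$ and every $n\geq C(\epsilon)m$, we construct a PPT state on $\C^m\otimes\C^n$ with weight at least $1-\epsilon$ on a subspace in which every unit vector has its left marginal within $\epsilon$ of $\Id/m$. We obtain PPT states with entanglement of formation $\log m-o(1)$, and PPT states at trace distance $1-\frac km-o(1)$ from the states of Schmidt number at most $k$, for all $k$ at once. Both values are the largest that any state can have. The second is attained by PPT states if and only if $m\to\infty$ and $n/m\to\infty$. Finally, for $n=m$, we prove that the largest such distance tends to $1$ exactly when $k/m\to0$, and to $0$ exactly when $k/m\to1$.
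\end{abstract}

\maketitle

\section{Introduction}

No pure entanglement can be distilled from a state with positive partial transpose (PPT state). This suggests that such states should be mixtures of weakly entangled vectors. The usual way to test this idea is the Schmidt number \cite{Terhal}. For a state $\rho\in\M_m\otimes\M_n$ $(m\leq n)$, it is the least $k$ such that $\rho$ is a mixture of vectors of Schmidt rank at most $k$. We denote it by $SN(\rho)$.

The search for the largest Schmidt number of a PPT state began in \cite{sanpera}. Examples growing linearly with $m$ appear in \cite{Marcus,Nechita}. The value $m/2$ is reached by adding an antisymmetric state to the projection on the symmetric subspace \cite{sindici,Pal}, and Cariello \cite{Cariello} found the exact Schmidt number of these mixtures. Recently, Johnston and Lovitz \cite{JL} reached $m-\lfloor\sqrt{2m-1}\rfloor$ for $n=m$, and $m-1$ for $n\geq 3m-4$.

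These records leave the original idea almost untouched. The states of \cite{Cariello} lie within $O(m^{-2})$ of a separable state, and those of \cite{JL} lie exponentially close to one. In both cases the vectors of high Schmidt rank carry a vanishing weight. So we consider a stronger form of the question raised in \cite{Cariello}:
\begin{quote}
Is there a PPT state such that, in each of its decompositions, almost all the weight is carried by almost maximally entangled vectors?
\end{quote}

The answer is yes. For a unit vector $\psi\in\C^m\otimes\C^n$, let $\psi_A\in\M_m$ be its left marginal and put
$$t(\psi)=\frac12\left\|\psi_A-\frac{\Id}{m}\right\|_1 .$$
Thus $t(\psi)=0$ means that $\psi$ is maximally entangled. For $m\geq C\epsilon^{-21}$ and $n\geq m\exp(C\epsilon^{-5})$, we find a PPT state $\rho$ and a subspace $V$, with orthogonal projection $P_V$, such that
$$\Tr(\rho P_V)\geq1-\epsilon\qquad\text{and}\qquad t(\psi)\leq\epsilon\ \text{ for every unit vector }\psi\in V$$
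(theorem \ref{main}). In particular, the entanglement of formation of a PPT state can be $\log m-o(1)$, the absolute maximum being $\log m$ (corollary \ref{corEF}).

The consequences for the Schmidt number are expressed by the distance
$$\Delta_k(\rho)=\min\left\{\tfrac12\|\rho-\sigma\|_1:\ \sigma\text{ is a state and }SN(\sigma)\leq k\right\},\qquad 1\leq k\leq m.$$
This is the least error with which $\rho$ can be prepared, by local operations and classical communication, from a maximally entangled vector of Schmidt rank $k$. Every state satisfies $\Delta_k\leq1-k/m$, with equality for a maximally entangled state. We show that there are PPT states with
$$\Delta_k(\rho)=1-\frac km-o(1)\quad\text{uniformly in }k$$
if and only if $m\to\infty$ and $n/m\to\infty$ (theorem \ref{iff}).

For $n=m$ this exact curve is therefore out of reach, but its two thresholds survive. The largest value of $\Delta_k$ on PPT states tends to $1$ exactly when $k/m\to0$, and to $0$ exactly when $k/m\to1$ (corollary \ref{thresholds}). The first statement was known for $k=1$ \cite{Beigi,Badziag}. The second shows that Schmidt number $\alpha m$, for any $\alpha<1$, can resist perturbations of constant size. To our knowledge this was open for every $\alpha>1/2$.

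Our construction starts from two known ideas. The first is to obtain a highly entangled subspace from random unitaries, as in \cite{HLW} and in the uncertainty relations of \cite{FHS}. The second comes from the PPT states with secret key of \cite{HPHH}: a flip operator twisted by Fourier phases has a partial transpose that can be compensated by a little separable noise. These ideas conflict, because the subsystem that gets flipped is a tensor factor on which a vector of the subspace is free to be unentangled. The new ingredient is to use two such subsystems and a square array of indices $(i,j)$. The index $i$ flips the first subsystem and scrambles the second, and the index $j$ does the opposite.

Section 2 contains the estimates on random unitaries and section 3 contains the construction. Its consequences and their converse are proved in section 4. Equal local dimensions are treated in section 5.

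\section{Random unitaries}

In this section we produce unitaries that have bounded partial transposes and obey an uncertainty relation with matrix coefficients.

We write $e_{ab}$ for the matrix units of $\M_q$, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The left partial transpose is $X^\Gamma$, and $X$ is PPT if $X\geq0$ and $X^\Gamma\geq0$. Identity tensor factors are often omitted. The letters $c,C$ denote positive absolute constants whose values may change.

We shall use the following published results.
\begin{itemize}
\item[(A)] (\cite{Meckes}) Let $W_1,\ldots,W_Q$ be independent Haar unitaries of order $M$. If a real function $f(W_1,\ldots,W_Q)$ is $L$-Lipschitz for the distance $(\sum_j\|W_j-W_j'\|_2^2)^{1/2}$, then $\mathbb{P}(f\geq\E f+x)\leq\exp(-cMx^2/L^2)$ for $x>0$.
\item[(B)] (\cite{BBH}) Let $X$ be a Hermitian matrix of order $d$ with centered jointly Gaussian entries. Put $\sigma(X)^2=\|\E X^2\|$ and $v(X)^2=\sup_{\|L\|_2\leq1}\E|\Tr(XL)|^2$. Then
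$$\E\|X\|\leq2\sigma(X)+C\,v(X)^{1/2}\sigma(X)^{1/2}(\log d)^{3/4}.$$
\end{itemize}
Recall also that the unit ball and the unit sphere of a real normed space of dimension $d$ have $\theta$-nets with at most $(1+2/\theta)^d$ points.

The next lemma is a finite dimensional relative of Haagerup's inequality in free probability (compare \cite{CM}). We need it uniformly in the coefficients, so we include a proof.

\begin{lemma}\label{expectation}
Let $M\geq s^2$ be even. Let $b_1,\ldots,b_Q\in\M_M\otimes\M_s$ be Hermitian contractions whose partial traces over $\M_M$ vanish. If $W_1,\ldots,W_Q\in\M_M$ are independent Haar unitaries, then
$$\E\Big\|\sum_{j=1}^QW_j^*b_jW_j\Big\|\leq C\sqrt Q.$$
\end{lemma}

\begin{proof}
Fix a projection $p\in\M_M$ of rank $r=M/2$. Let $V_j\in\M_M$ be new independent Haar unitaries and put $J_j=V_j^*(2p-\Id)V_j$. On traceless matrices, the average of $x\mapsto J_jxJ_j$ is multiplication by $-1/(M^2-1)$. Hence
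$$b_j=(1-M^{-2})\,\E(b_j-J_jb_jJ_j).$$
Moreover, $b_j-J_jb_jJ_j=2V_j^*(c_j+c_j^*)V_j$, where $c_j=pV_jb_jV_j^*(\Id-p)$. The products $V_jW_j$ are independent Haar unitaries, and they are independent of the $V_j$. By Jensen's inequality, it is enough to bound
\begin{equation}\label{offdiagonal}
\E\Big\|\sum_jW_j^*(c_j+c_j^*)W_j\Big\|
\end{equation}
for fixed contractions $c_j$ such that $c_j=pc_j(\Id-p)$.

Let $G_j$ be independent $r\times r$ matrices acting on the image of $p$, with independent complex Gaussian entries of variance $1/r$. In the polar decomposition $G_j=Y_j|G_j|$ the two factors are independent, and $\E|G_j|=\mu p$ for a scalar $\mu$. Since $\E\Tr|G_j|^2=r$ and $\E\Tr|G_j|^4=2r$, H\"older's inequality gives $\mu\geq1/\sqrt2$.

Replacing $W_j$ by $(Y_j^*+\Id-p)W_j$ does not change its distribution, and it turns $c_j$ into $Y_jc_j$ in (\ref{offdiagonal}). By Jensen's inequality again, (\ref{offdiagonal}) is at most $\sqrt2\,\E\|X\|$, where
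$$X=Z+Z^*,\qquad Z=\sum_jW_j^*G_jc_jW_j.$$

Now condition on the $W_j$. We have $\E Z^2=0$, $\E ZZ^*\leq Q\,\Id$ and $\E Z^*Z\leq Q\,\Id$. So $\sigma(X)^2\leq2Q$. If $\|L\|_2\leq1$, then
$$\E|\Tr(ZL)|^2\leq\frac1r\sum_j\big\|(\mathrm{id}\otimes\Tr)(c_jW_jLW_j^*)\big\|_2^2\leq\frac{Qs}{r}.$$
So $v(X)^2\leq8Qs/M\leq8QM^{-1/2}$. The order of $X$ is at most $M^{3/2}$, and (B) gives
$$\E\|X\|\leq C\sqrt Q\,\big(1+M^{-1/8}(\log M)^{3/4}\big)\leq C\sqrt Q.$$
\end{proof}

\begin{lemma}\label{unitaries}
There is an absolute even integer $\kappa\geq2$ with the following property. Given positive integers $q,Q,s$, let $D=\kappa Qqs^2$. There are unitaries $W_1,\ldots,W_Q\in\M_q\otimes\M_D$ such that
\begin{itemize}
\item[$a)$] $\|(W_jW_l^*)^\Gamma\|\leq\kappa$ for all $j,l$;
\item[$b)$] for all Hermitian $b_1,\ldots,b_Q\in\M_q\otimes\M_s$ whose partial traces over $\M_q$ vanish,
$$\Big\|\sum_{j=1}^QW_j^*b_jW_j\Big\|\leq\kappa\sqrt Q\,\max_j\|b_j\|\qquad\text{in }\M_q\otimes\M_D\otimes\M_s.$$
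\end{itemize}
\end{lemma}

\begin{proof}
Take independent Haar unitaries of order $M=qD=\kappa Qq^2s^2$.

\underline{Part $a)$:} Let $j\neq l$, so that $U=W_jW_l^*$ is a Haar unitary. For unit vectors $x,y$, the function $\operatorname{Re}\langle x,U^\Gamma y\rangle$ has mean zero. It is $1$-Lipschitz, because $\Gamma$ preserves $\|\cdot\|_2$. The norm $\|U^\Gamma\|$ is at most twice the maximum of this function over $x,y$ in a $\frac14$-net of the sphere. By (A), part $a)$ fails with probability at most $Q^29^{4M}e^{-cM\kappa^2/4}$. This is less than $\frac12$ for large $\kappa$.

\underline{Part $b)$:} The tuples $(b_j)$ form a real space of dimension at most $Qq^2s^2$, normed by $\max_j\|b_j\|$. For a tuple in its unit ball, $\|\sum_jW_j^*b_jW_j\|$ is a $2\sqrt Q$-Lipschitz function of the unitaries. By lemma \ref{expectation} and (A), it exceeds $(C+1)\sqrt Q$ with probability at most $e^{-cM/4}$. By linearity, its supremum over the unit ball is at most twice its maximum over a $\frac12$-net. So, for $\kappa\geq2(C+1)$, part $b)$ fails with probability at most $5^{Qq^2s^2}e^{-cM/4}$. This is also less than $\frac12$ for large $\kappa$.
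\end{proof}

\section{PPT states from almost maximally entangled vectors}

In this section we prove the main theorem. Our subspace will be the joint graph of a family of unitaries. We first give a condition under which such a graph carries most of the weight of a PPT state.

\begin{definition}
Let us say that $X\in\M_m\otimes\M_d$ is $\lambda$-dominated if there are PPT matrices $S,T\in\M_m\otimes\M_d$, each of trace at most $\lambda md$, such that
$$\begin{pmatrix}S&X^\Gamma\\(X^\Gamma)^*&T\end{pmatrix}\geq0.$$
\end{definition}

\begin{remark}\label{tensor}
Every $X$ is $\|X^\Gamma\|$-dominated, with $S=T=\|X^\Gamma\|\,\Id$. If $X$ is $\lambda$-dominated and $X'$ is $\lambda'$-dominated, then $X\otimes X'$ is $\lambda\lambda'$-dominated, the two left factors being grouped together. Indeed, the required block matrix is a principal submatrix of the tensor product of the two given ones.
\end{remark}

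\begin{lemma}\label{completion}
Let $U_1,\ldots,U_K:\mathcal{H}\to\C^m\otimes\C^d$ be unitaries such that $U_\alpha U_\beta^*$ is $\lambda$-dominated whenever $\alpha\neq\beta$. Let $e_1,\ldots,e_K$ be the canonical basis of $\C^K$ and
$$V=\Big\{\frac1{\sqrt K}\sum_{\alpha=1}^KU_\alpha\xi\otimes e_\alpha:\ \xi\in\mathcal{H}\Big\}\subset\C^m\otimes(\C^d\otimes\C^K).$$
Then there is a PPT state $\rho\in\M_m\otimes\M_{dK}$ with $\Tr(\rho P_V)\geq1-K\lambda$.
\end{lemma}

\begin{proof}
We have $P_V=\frac1K\sum_{\alpha,\beta}U_\alpha U_\beta^*\otimes e_{\alpha\beta}$ and $\Tr P_V=md$. For $\alpha<\beta$, let $S_{\alpha\beta},T_{\alpha\beta}$ be the matrices associated with $U_\alpha U_\beta^*$. Define
$$R=\frac1K\sum_{\alpha<\beta}\big(S_{\alpha\beta}^\Gamma\otimes e_{\alpha\alpha}+T_{\alpha\beta}^\Gamma\otimes e_{\beta\beta}\big).$$
Then $R\geq0$ and $\Tr R\leq K\lambda md$. The matrix $K(P_V+R)^\Gamma$ is the sum of the identity and one positive semidefinite $2\times2$ block matrix for each pair $\alpha<\beta$. So $\rho=(P_V+R)/\Tr(P_V+R)$ is PPT, and $\Tr(\rho P_V)\geq1/(1+K\lambda)\geq1-K\lambda$.
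\end{proof}

Next we describe the building block. Fix $q,Q\geq2$ and unitaries $W_1,\ldots,W_Q\in\M_q\otimes\M_D$ satisfying lemma \ref{unitaries} $a)$. Index the basis of $\C^q$ by the integers modulo $q$. Put $\omega=e^{2\pi\sqrt{-1}/q}$, $\Sigma=\sum_ae_{a+1,a}$ and $\Omega=\sum_a\omega^ae_{aa}$. The unitaries
$$\Lambda_i=\Omega^{\otimes(i-1)}\otimes\Sigma\otimes\Id^{\otimes(Q-i)}\in\M_{q^Q},\qquad1\leq i\leq Q,$$
satisfy $\Lambda_i^q=\Id$ and $\Lambda_i\Lambda_l=\omega^{\pm1}\Lambda_l\Lambda_i$ for $i\neq l$.

\begin{definition}\label{block}
Let $\G=(\C^q\otimes\C^D)^{\otimes Q}\otimes\C^{q^Q}$ and $g=\dim\G$. Call the $Q$ copies of $\C^q\otimes\C^D$ the registers, and call the last factor the auxiliary space. Write $[x]_i$ for an operator $x$ acting on register $i$.

For $1\leq i,j\leq Q$, define a unitary $u_{ij}:\G\to\C^q\otimes\C^{g/q}$ in three steps.
\begin{enumerate}
\item Apply $[W_j]_i$.
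\item Move the factor $\C^q$ of register $i$ to the left, keeping the other factors in order.
\item Apply $\Theta_i=\sum_ae_{aa}\otimes\Lambda_i^{-a}$ to this left factor and the auxiliary space.
\end{enumerate}
Define unital $*$-homomorphisms $\pi_i,\pi_{ij}$, from $\M_q$ to the operators on $\G$, by
\begin{equation}\label{homs}
\pi_i(e_{ab})=[e_{ab}\otimes\Id]_i\otimes\Lambda_i^{a-b},\qquad \pi_{ij}(x)=u_{ij}^*(x\otimes\Id)u_{ij}=[W_j]_i^*\,\pi_i(x)\,[W_j]_i.
\end{equation}
\end{definition}

\begin{lemma}\label{cross}
The matrix $u_{ij}u_{i'j'}^*$ is $\kappa$-dominated if $i=i'$, and $q^{-1/2}$-dominated if $i\neq i'$.
\end{lemma}

\begin{proof}
\underline{Case $i=i'$:} Write $W_jW_{j'}^*=\sum_{a,b}e_{ab}\otimes w_{ab}$. Then $u_{ij}u_{ij'}^*=\sum_{a,b}e_{ab}\otimes w_{ab}\otimes\Lambda_i^{b-a}$. Its partial transpose is $\Theta_i^*(W_jW_{j'}^*)^\Gamma\Theta_i$, whose norm is at most $\kappa$. Now use remark \ref{tensor}.

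\underline{Case $i\neq i'$:} Abbreviate $u=u_{ij}$, $u'=u_{i'j'}$, $\pi=\pi_{ij}$, $\pi'=\pi_{i'j'}$ and $Y=(u{u'}^*)^\Gamma$. Write $u\xi=\sum_ae_a\otimes u_a\xi$, and likewise for $u'$. Then $Y=\sum_{a,b}e_{ba}\otimes u_a(u'_b)^*$ and $\pi'(e_{bc})=(u'_b)^*u'_c$. Therefore
\begin{equation}\label{YY}
YY^*=\sum_{b,c}e_{bc}\otimes\Tr_A\big(u\,\pi'(e_{bc})\,u^*\big),
\end{equation}
where $\Tr_A$ traces out the left factor.

The map $x\mapsto\Tr_A(uxu^*)$ is invariant under conjugation of $x$ by the unitary
$$\pi(\Sigma)=[W_j^*(\Sigma\otimes\Id)W_j]_i\otimes\Lambda_i.$$
Since $i\neq i'$, this conjugation multiplies $\pi'(e_{bc})$ by $\omega^{\pm(b-c)}$. Thus the terms of (\ref{YY}) with $b\neq c$ vanish.

The projection $\pi'(e_{bb})$ acts only on register $i'$, so it commutes with $\pi(\M_q)$. Hence $u\pi'(e_{bb})u^*=\Id\otimes p_b$, where the $p_b$ are projections with sum $\Id$. It follows that
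$$S:=(YY^*)^{1/2}=\sqrt q\,\sum_be_{bb}\otimes p_b.$$
This matrix is separable and has trace $g/\sqrt q$. Since $Y^*=(u'u^*)^\Gamma$, the same is true of $T:=(Y^*Y)^{1/2}$. By the singular value decomposition, $\left(\begin{smallmatrix}S&Y\\Y^*&T\end{smallmatrix}\right)\geq0$.
\end{proof}

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $0<\epsilon<1$, $m\geq C\epsilon^{-21}$ and $n\geq m\exp(C\epsilon^{-5})$. Then there are a PPT state $\rho\in\M_m\otimes\M_n$ and a subspace $V\subset\C^m\otimes\C^n$ such that
\begin{itemize}
\item[$a)$] $\Tr(\rho P_V)\geq1-\epsilon$,
\item[$b)$] $t(\psi)\leq\epsilon$ for every unit vector $\psi\in V$.
\end{itemize}
\end{Theorem}

\begin{proof}
Put
$$Q=\lceil36\kappa^2\epsilon^{-2}\rceil,\qquad q=\lceil\kappa^4Q^4\epsilon^{-2}\rceil,\qquad N=\lfloor m/q^2\rfloor,\qquad m'=q^2N.$$
Since $q=O(\epsilon^{-10})$, the hypothesis on $m$ gives $m'\geq(1-\epsilon/2)m$.

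We apply lemma \ref{unitaries} twice. With parameters $(q,Q,q^{3Q})$, it gives unitaries $W_j\in\M_q\otimes\M_D$, from which we form $\G$, $g$ and $u_{ij}$ as in definition \ref{block}. With parameters $(N,Q^2,g^2)$, it gives $Q^2$ unitaries $W'_{ij}\in\M_N\otimes\M_{D'}$. Define
$$\mathcal{H}=\G\otimes\G\otimes(\C^N\otimes\C^{D'}),\qquad U_{ij}=u_{ij}\otimes u_{ji}\otimes W'_{ij}.$$
Notice the exchange of indices in the second factor. Grouping the three left factors, we regard $U_{ij}$ as a unitary onto $\C^{m'}\otimes\C^d$, where $\C^{m'}=\C^q\otimes\C^q\otimes\C^N$ and $d=(g/q)^2D'$. Let $V$ be the subspace that lemma \ref{completion} associates with these $K=Q^2$ unitaries.

We have $D=\kappa Qq^{6Q+1}$, $g=(q^2D)^Q$ and $D'=\kappa Q^2Ng^4$. Thus $\log g=O(Q^2\log q)=O(\epsilon^{-5})$ and $dK\leq\kappa Q^4g^6m\leq n$. So we may embed $\C^{m'}$ in $\C^m$ and $\C^{dK}$ in $\C^n$.

\medskip
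\underline{Part $a)$:} For $(i,j)\neq(i',j')$, consider
$$U_{ij}U_{i'j'}^*=u_{ij}u_{i'j'}^*\otimes u_{ji}u_{j'i'}^*\otimes W'_{ij}(W'_{i'j'})^*.$$
By lemmas \ref{unitaries} and \ref{cross}, each of the three factors is $\kappa$-dominated. The first is $q^{-1/2}$-dominated if $i\neq i'$, and the second is $q^{-1/2}$-dominated if $j\neq j'$. By remark \ref{tensor}, the product is $\kappa^2q^{-1/2}$-dominated. Lemma \ref{completion} gives a PPT state with
$$\Tr(\rho P_V)\geq1-Q^2\kappa^2q^{-1/2}\geq1-\epsilon.$$

\medskip
\underline{Part $b)$:} Let $\psi\in V$ correspond to the unit vector $\xi\in\mathcal{H}$. For $h\in\M_{m'}$,
$$\Tr(h\psi_A)=\langle\xi,\Phi(h)\xi\rangle,\qquad\text{where}\quad\Phi(h)=\frac1{Q^2}\sum_{i,j}U_{ij}^*(h\otimes\Id)U_{ij}.$$
Let $h\in\M_q\otimes\M_q\otimes\M_N$ be a Hermitian contraction. For $l=1,2,3$, let $E_l$ be the contraction that replaces the $l$th tensor factor by its normalized trace times the identity. Then $h-\frac{\Tr h}{m'}\Id=h_1+h_2+h_3$, where
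$$h_3=h-E_3h,\qquad h_1=E_3h-E_1E_3h,\qquad h_2=E_1E_3h-E_2E_1E_3h.$$
Each $h_l$ is Hermitian, with $\|h_l\|\leq2$ and $E_lh_l=0$. Both $h_1$ and $h_2$ belong to $\M_q\otimes\M_q$.

First, $U_{ij}^*h_3U_{ij}=(W'_{ij})^*b_{ij}W'_{ij}$, where $b_{ij}=(\pi_{ij}\otimes\pi_{ji}\otimes\mathrm{id})(h_3)\in\M_{g^2}\otimes\M_N$. The partial trace of $b_{ij}$ over $\M_N$ vanishes. By lemma \ref{unitaries} $b)$,
$$\|\Phi(h_3)\|\leq2\kappa/Q.$$

Next, fix $i$ and consider $\sum_j(\pi_{ij}\otimes\pi_{ji})(h_1)$. Conjugate this operator by $W_i^{\otimes Q}$, acting on the registers of the second copy of $\G$. This unitary does not depend on $j$. By (\ref{homs}), the result is
$$\sum_{j=1}^Q[W_j]_i^*\,b_j\,[W_j]_i,\qquad b_j=(\pi_i\otimes\pi_j)(h_1),$$
where $[W_j]_i$ acts on the first copy of $\G$.

The $b_j$ act trivially on every factor $\C^D$. Besides the factor $\C^q$ of register $i$ of the first copy, they involve only the two auxiliary spaces and the $Q$ factors $\C^q$ of the registers of the second copy. So they all lie in $\M_q\otimes\M_s$ with $s=q^{3Q}$. If $h_1=\sum_{a,b}e_{ab}\otimes x_{ab}$, then the partial trace of $b_j$ over this $\M_q$ is $\pi_j(\sum_ax_{aa})=0$. By lemma \ref{unitaries} $b)$, the last displayed sum has norm at most $2\kappa\sqrt Q$. Adding over $i$, we get
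$$\|\Phi(h_1)\|\leq2\kappa/\sqrt Q.$$

Exchanging the two copies of $\G$ and the roles of $i$ and $j$, we get the same bound for $\Phi(h_2)$. As $h$ was an arbitrary Hermitian contraction,
$$\frac12\Big\|\psi_A-\frac{\Id_{m'}}{m'}\Big\|_1\leq\frac{3\kappa}{\sqrt Q}\leq\frac\epsilon2.$$
Finally, $\frac12\|\Id_{m'}/m'-\Id_m/m\|_1=1-m'/m\leq\epsilon/2$.
\end{proof}

\section{Entanglement of formation and Schmidt number}

Here we draw the consequences of theorem \ref{main}, and we show that both $m$ and $n/m$ have to be large. The entanglement of formation $E_F(\rho)$ is the minimum of $\sum_lp_lS((\psi_l)_A)$ over all decompositions $\rho=\sum_lp_l\proj{\psi_l}$ into unit vectors, where $S$ is the von Neumann entropy. It never exceeds $\log m$.

\begin{corollary}\label{corEF}
Let $\rho$ be the state of theorem \ref{main} and let $H$ be the binary entropy.
\begin{itemize}
\item[$a)$] $\Delta_k(\rho)\geq1-\frac km-2\epsilon$ for every $k$.
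\item[$b)$] Every decomposition of $\rho$ satisfies $\sum_lp_l\,t(\psi_l)\leq2\sqrt\epsilon$.
\item[$c)$] If $\epsilon\leq\frac1{16}$, then $E_F(\rho)\geq(1-2\sqrt\epsilon)\log m-H(2\sqrt\epsilon)$.
\end{itemize}
In particular, for every $m$ there are $n$ and a PPT state of $\M_m\otimes\M_n$ whose entanglement of formation is $\log m-O(m^{-1/43})$.
\end{corollary}

\begin{proof}
$a)$ Let $\phi$ be a unit vector of Schmidt rank at most $k$, and let $p$ be the support projection of $\phi_A$. For a unit vector $\psi\in V$,
$$|\langle\psi,\phi\rangle|^2\leq\Tr(p\,\psi_A)\leq\frac km+\epsilon.$$
So $\Tr(\sigma P_V)\leq\frac km+\epsilon$ whenever $SN(\sigma)\leq k$, while $\Tr(\rho P_V)\geq1-\epsilon$.

$b)$ Let $x_l=1-\|P_V\psi_l\|^2$. The pure state $\psi_l$ is at trace distance $\sqrt{x_l}$ from a pure state in $V$, so $t(\psi_l)\leq\epsilon+\sqrt{x_l}$. Now use $\sum_lp_lx_l\leq\epsilon$.

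$c)$ The Fannes--Audenaert inequality \cite{Audenaert} gives $S(\psi_A)\geq\log m-f(t(\psi))$, where $f(x)=x\log m+H(x)$. The function $f$ is concave on $[0,1]$ and increasing on $[0,\frac12]$, so $c)$ follows from $b)$.

For the last assertion, take $\epsilon=(C/m)^{1/21}$ with $m$ large.
\end{proof}

\begin{definition}
Let $\tau(\rho)$ be the maximum of $\sum_lp_l\,t(\psi_l)$ over all decompositions of the state $\rho$. By Carath\'eodory's theorem, allowing continuous decompositions does not change it.
\end{definition}

\begin{lemma}\label{upper}
Let $m\geq2$. Every state $\rho\in\M_m\otimes\M_n$ satisfies $\Delta_k(\rho)\leq1-\frac km$ for every $k$. For $k=\lfloor m/2\rfloor$, it satisfies $\Delta_k(\rho)\leq1-\frac km-\frac{\tau(\rho)^2}{24}$.
\end{lemma}

\begin{proof}
Since $\Delta_k$ and $x\mapsto x^2$ are convex, it suffices to treat a pure state. Let $\psi=\sum_{i=1}^ms_i\,v_i\otimes w_i$ be its Schmidt decomposition and put $t=t(\psi)$.

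Given $r_1,\ldots,r_m\in(0,1]$ with sum $k$, there is a random $k$-element set $I$ such that $\mathbb{P}(i\in I)=r_i$. The vector $\phi=\sum_{i\in I}(s_i/r_i)\,v_i\otimes w_i$ has Schmidt rank at most $k$ and mean $\psi$. So $\E\proj\phi\geq\proj\psi$. The trace of $\E\proj\phi$ is $\lambda=\sum_is_i^2/r_i$, whence $\Delta_k(\proj\psi)\leq1-1/\lambda$. The choice $r_i=k/m$ proves the first claim.

Now let $k=\lfloor m/2\rfloor$, so that $\frac13\leq\frac km\leq\frac12$. Let $J=\{i:s_i^2>1/m\}$ and $x_i=1_J(i)-|J|/m$. Then $|x_i|\leq1$, $\sum_ix_i=0$ and $\sum_is_i^2x_i=t$. Choose $r_i=\frac km(1+tx_i/4)$. As $(1+y)^{-1}\leq1-y+2y^2$ for $|y|\leq\frac12$, we get $\lambda\leq\frac mk(1-t^2/8)$. Thus $1/\lambda\geq\frac km+\frac{t^2}{24}$.
\end{proof}

\begin{lemma}\label{obstruction}
Let $\rho\in\M_m\otimes\M_n$ be a PPT state, $m\geq2$ and $\tau=\tau(\rho)$. Then
\begin{itemize}
\item[$a)$] $\tau\geq\dfrac1{4m^2}$,
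\item[$b)$] $\dfrac m{8n}\leq4\tau+\sqrt{\tau+\dfrac1m}$, provided that $\tau\leq\dfrac18$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Part $a)$:} Purify $\rho=\rho_{AB}$ with a system $E$, and let $X=\rho_{AE}-\frac{\Id}m\otimes\rho_E$. For a Hermitian $h\in\M_m$, measure $E$ in an eigenbasis of $\Tr_A((h\otimes\Id)X)$. This produces a decomposition of $\rho$ for which
$$\|\Tr_A((h\otimes\Id)X)\|_1=\sum_lp_l\,\big|\Tr\big(h((\psi_l)_A-\Id/m)\big)\big|\leq2\tau\|h\|.$$
The norms of the real and imaginary parts of $e_{ab}$ add up to $1$. So each of the $m^2$ blocks of $X$ has trace norm at most $2\tau$, and $\frac12\|X\|_1\leq m^2\tau$.

Suppose that $m^2\tau<\frac14$. By Uhlmann's theorem, a channel on $B$ turns $\rho$ into a state of $\M_m\otimes\M_m$ whose overlap with a maximally entangled state is at least $(1-m^2\tau)^2>\frac12$. The new state is PPT, so this overlap is at most $\frac1m\leq\frac12$, a contradiction.

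\medskip
\underline{Part $b)$:} Let $\Psi,\Psi'$ be independent complex Gaussian vectors with covariance $\rho$, seen as $m\times n$ matrices. Put $t=t(\Psi/\|\Psi\|_2)$. Then $\E(\|\Psi\|_2^2\,t)\leq\tau$, that is, the traceless part of $\Psi\Psi^*$ has expected trace norm at most $2\tau$. Each $\Psi_z=(\Psi+z\Psi')/\sqrt2$ with $|z|=1$ is distributed as $\Psi$, and $\Psi{\Psi'}^*=\frac12\sum_{z^4=1}z\,\Psi_z\Psi_z^*$. Hence
$$\E\|\Psi{\Psi'}^*\|_1\leq4\tau+\E|\Tr(\Psi{\Psi'}^*)|\leq4\tau+\sqrt{\Tr\rho^2}.$$
A PPT state satisfies the reduction criterion $\rho\leq\rho_A\otimes\Id$. So $\Tr\rho^2\leq\|\rho_A\|\leq\tau+\frac1m$.

On the other hand, with $|\Psi|=(\Psi^*\Psi)^{1/2}\in\M_n$,
$$\E\|\Psi{\Psi'}^*\|_1\geq\E\Tr(|\Psi||\Psi'|)=\Tr\big((\E|\Psi|)^2\big)\geq\frac{(\E\|\Psi\|_1)^2}n.$$
If $s_i$ are the Schmidt coefficients of $\Psi/\|\Psi\|_2$, then $\sum_is_i/\sqrt m\geq\sum_i\min(s_i^2,1/m)=1-t$. Moreover, $\E\|\Psi\|_2\geq1/\sqrt2$ by H\"older's inequality, since $\E\|\Psi\|_2^4\leq2$. Also $\E(\|\Psi\|_2\,t)\leq\sqrt\tau$. Therefore $\E\|\Psi\|_1\geq\sqrt m\,(1/\sqrt2-\sqrt\tau)\geq\sqrt{m/8}$.
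\end{proof}

\begin{Theorem}\label{iff}
Let $2\leq m_r\leq n_r$, $r=1,2,\ldots$, be integers. The following are equivalent.
\begin{itemize}
\item[$a)$] There are PPT states $\rho_r\in\M_{m_r}\otimes\M_{n_r}$ with $\displaystyle\max_{1\leq k\leq m_r}\Big|\Delta_k(\rho_r)-\Big(1-\frac k{m_r}\Big)\Big|\to0$.
\item[$b)$] There are PPT states $\rho_r\in\M_{m_r}\otimes\M_{n_r}$ with $\tau(\rho_r)\to0$.
\item[$c)$] $m_r\to\infty$ and $n_r/m_r\to\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
By lemma \ref{upper}, $a)$ implies $b)$. Assume $b)$. The first part of lemma \ref{obstruction} gives $m_r\to\infty$, and then its second part gives $m_r/n_r\to0$. Finally, assume $c)$. For large $r$, theorem \ref{main} applies with some $\epsilon_r\to0$. So $a)$ follows from corollary \ref{corEF} and lemma \ref{upper}.
\end{proof}

\section{Equal local dimensions}

We now take $n=m$. As in \cite{Cariello,JL}, we perturb a separable projection whose partial transpose is positive definite. We choose it so that it tolerates a perturbation of constant weight, and we replace the dimension count of \cite{JL} by a count of metric entropy. For this we need Szarek's estimate \cite{Szarek}: for $0<\theta<1$, the projections of rank $k$ in $\M_m$ have a $\theta$-net, in operator norm, with at most $(C/\theta)^{2k(m-k)}$ elements.

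Notice that $\Delta_k(\rho)$ does not change when the local spaces are enlarged, because a local channel undoes the embedding.

\begin{Theorem}\label{square}
For every $0<\alpha<1$ there is $c(\alpha)>0$ such that, for all large $m$, some PPT state $\rho\in\M_m\otimes\M_m$ satisfies $\Delta_k(\rho)\geq c(\alpha)$ for every $k\leq\alpha m$.
\end{Theorem}

\begin{proof}
It suffices to take $k=\lfloor\alpha m\rfloor$. Put $\beta=(1-\alpha)^2/4$ and choose $p$ with $(3/4)^p\leq\beta$. We may assume that $2^p$ divides $m$, since the general case follows by embedding the states obtained for $(1+\alpha)/2$.

Let $P_{sym}$ be the projection on the symmetric subspace of $\C^2\otimes\C^2$. Its rank is $3$, and the eigenvalues of $P_{sym}^\Gamma$ are $\frac12$ and $\frac32$. So the projection $P=P_{sym}^{\otimes p}\otimes\Id\in\M_m\otimes\M_m$ has rank at most $\beta m^2$, and $2^{-p}\,\Id\leq P^\Gamma\leq(3/2)^p\,\Id$.

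Let $d=\dim\ker P$. Let $\gamma$ be the projection on a uniformly random subspace of $\ker P$ of dimension $\lfloor\beta m^2\rfloor$. The projection $\gamma'=\Id-P-\gamma$ has rank $r\geq(1-2\beta)m^2$.

For unit vectors $x,y$, the quantity $\operatorname{Re}\langle x,\gamma^\Gamma y\rangle$ is a $2$-Lipschitz function of a Haar unitary of order $d\geq m^2/2$. Its mean is at most $\|(\Id-P)^\Gamma\|\leq1+(3/2)^p$. The net argument of lemma \ref{unitaries} $a)$ gives a constant $C_\alpha\geq1$ such that $\|\gamma^\Gamma\|\leq C_\alpha$ with probability tending to $1$. On this event, with $\delta=2^{-p}/C_\alpha$ and $\eta=\sqrt{\delta\beta}/2$, the state
$$\rho=\frac{P+\delta\gamma}{\Tr(P+\delta\gamma)}$$
is PPT. For large $m$ it satisfies $\Tr(\rho\gamma)\geq2\eta^2$ and $\Tr(\rho\gamma')=0$.

We claim that there is $\theta\in(0,\eta/4]$, depending only on $\alpha$, such that with probability tending to $1$ no unit vector $\phi$ of Schmidt rank at most $k$ satisfies
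\begin{equation}\label{bad}
\|(\Id-P)\phi\|\geq\eta\qquad\text{and}\qquad\|\gamma'\phi\|\leq\theta.
\end{equation}

Take a $\frac\theta2$-net of the projections of rank $k$ and, for each $\Pi$ in it, a $\frac\theta2$-net of the unit ball of $\operatorname{Im}(\Pi)\otimes\C^m$. Every unit vector of Schmidt rank at most $k$ lies within $\theta$ of one of the resulting points. Their number is at most
$$(C/\theta)^{2k(2m-k)}\leq(C/\theta)^{2(1-4\beta)m^2}.$$
If (\ref{bad}) holds for some $\phi$, then one of these points $\phi_0$ has $\|(\Id-P)\phi_0\|\geq\eta/2$ and $\|\gamma'\phi_0\|\leq2\theta$.

For a fixed $\phi_0$, the ratio $\|\gamma'\phi_0\|^2/\|(\Id-P)\phi_0\|^2$ has the beta distribution with parameters $(r,d-r)$. This is the law of the $r$th smallest of $d-1$ independent uniform variables in $[0,1]$. So the ratio is at most $x$ with probability at most $\binom{d-1}{r}x^r$. Altogether, the claim fails with probability at most
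$$(C/\theta)^{2(1-4\beta)m^2}\,2^{m^2}(4\theta/\eta)^{2(1-2\beta)m^2}=(C'_\alpha\,\theta^{4\beta})^{m^2},$$
where $C'_\alpha$ depends only on $\alpha$. This tends to $0$ for small $\theta$, which proves the claim.

Fix $\gamma$ with both properties. By the claim, every unit vector $\phi$ of Schmidt rank at most $k$ satisfies $\langle\phi,\gamma\phi\rangle\leq\eta^2+\theta^{-2}\langle\phi,\gamma'\phi\rangle$. Let $SN(\sigma)\leq k$ and $\Delta=\frac12\|\rho-\sigma\|_1$. Then
$$2\eta^2-\Delta\leq\Tr(\sigma\gamma)\leq\eta^2+\theta^{-2}\Tr(\sigma\gamma')\leq\eta^2+\theta^{-2}\Delta.$$
Hence $\Delta\geq\eta^2\theta^2/2$.
\end{proof}

\begin{corollary}\label{thresholds}
Let $1\leq k_m\leq m$, and let $\delta_m$ be the maximum of $\Delta_{k_m}$ over the PPT states of $\M_m\otimes\M_m$. As $m\to\infty$,
\begin{itemize}
\item[$a)$] $\delta_m\to1$ if and only if $k_m/m\to0$,
\item[$b)$] $\delta_m\to0$ if and only if $k_m/m\to1$.
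\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{upper} gives $\delta_m\leq1-k_m/m$. This proves the necessity in $a)$ and the sufficiency in $b)$. Theorem \ref{square} proves the necessity in $b)$.

Suppose that $k_m/m\to0$ and fix $0<\epsilon<1$. For large $m$, apply theorem \ref{main} to $\C^{m_0}\otimes\C^m$, where $m_0=\lfloor m\exp(-C\epsilon^{-5})\rfloor$. By corollary \ref{corEF}, $\delta_m\geq1-k_m/m_0-2\epsilon$, and the right side tends to $1-2\epsilon$.
\end{proof}

\section*{Summary and Conclusion}

We constructed PPT states all of whose decompositions consist, up to a small weight, of almost maximally entangled vectors. Their entanglement of formation can be $\log m-o(1)$. Their distance from each Schmidt number class is asymptotically that of a maximally entangled state, and this is possible precisely when $m$ and $n/m$ both tend to infinity. For equal local dimensions, we located the two thresholds of this distance.

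Two related problems are not settled here. Our results concern the Schmidt number up to $o(m)$, so they neither determine its exact maximum over PPT states nor improve the exact lower bound of \cite{JL}. They also concern a single copy of the state, and we do not know whether the regularized entanglement cost of a PPT state can be $\log m-o(1)$.

\begin{thebibliography}{99}

\bibitem{Audenaert} K. M. R. Audenaert, \emph{A sharp continuity estimate for the von Neumann entropy}, J. Phys. A 40 (2007), 8127--8136.

\bibitem{Badziag} P. Badziag, K. Horodecki, M. Horodecki, J. Jenkinson and S. J. Szarek, \emph{Bound entangled states with extremal properties}, Phys. Rev. A 90 (2014), 012301.

\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023), 419--487.

\bibitem{Beigi} S. Beigi and P. W. Shor, \emph{Approximating the set of separable states using the positive partial transpose test}, J. Math. Phys. 51 (2010), 042202.

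\bibitem{Cariello} D. Cariello, \emph{Schmidt rank constraints in quantum information theory}, arXiv preprint, April 2020.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{FHS} O. Fawzi, P. Hayden and P. Sen, \emph{From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking}, J. ACM 60 (2013), article 44.

\bibitem{HLW} P. Hayden, D. W. Leung and A. Winter, \emph{Aspects of generic entanglement}, Comm. Math. Phys. 265 (2006), 95--117.

\bibitem{HPHH} K. Horodecki, \L. Pankowski, M. Horodecki and P. Horodecki, \emph{Low-dimensional bound entanglement with one-way distillable cryptographic key}, IEEE Trans. Inf. Theory 54 (2008), 2621--2625.

\bibitem{Marcus} M. Huber, L. Lami, C. Lancien and A. M\"uller-Hermes, \emph{High-dimensional entanglement in states with positive partial transposition}, Phys. Rev. Lett. 121 (2018), 200503.

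\bibitem{JL} N. Johnston and B. Lovitz, \emph{PPT states of almost maximal Schmidt number}, arXiv:2609.11849 (2026).

\bibitem{Meckes} E. S. Meckes and M. W. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013), no. 78.

\bibitem{Nechita} I. Nechita, \emph{On the separability of unitarily invariant random quantum states: the unbalanced regime}, Adv. Math. Phys. (2018), 7105074.

\bibitem{Pal} K. F. P\'al and T. V\'ertesi, \emph{Class of genuinely high-dimensionally entangled states with a positive partial transpose}, Phys. Rev. A 100 (2019), 012310.

\bibitem{sanpera} A. Sanpera, D. Bru\ss\ and M. Lewenstein, \emph{Schmidt-number witnesses and bound entanglement}, Phys. Rev. A 63 (2001), 050301.

\bibitem{sindici} E. Sindici and M. Piani, \emph{Simple class of bound entangled states based on the properties of the antisymmetric subspace}, Phys. Rev. A 97 (2018), 032319.

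\bibitem{Szarek} S. J. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. 43 (1998), 395--410.

\bibitem{Terhal} B. M. Terhal and P. Horodecki, \emph{Schmidt number for density matrices}, Phys. Rev. A 61 (2000), 040301.

\end{thebibliography}

\end{document}
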